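\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{parskip}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Lift}{Lift}

\newtheoremstyle{numberfirst}{}{}{\itshape}{}{\bfseries}{}{ }
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}\thmnote{ {\mdseries(#3)}}.}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{subsection}
\theoremstyle{numberfirst}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\title{Canonical lifts of elliptic curves by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Borger and Gurney that ordinary elliptic curves over arbitrary
$p$-adic bases can be lifted to the Witt vectors, together with their Frobenius maps, in exactly one way
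compatible with base change. It rests on the identity $FV=p$ and an excision property of Weierstrass equations.
Modular curves, level structures and the universal property of Witt vectors are not needed.
\end{abstract}

\maketitle

\section{}

Let $p$ be a prime, and let $W_n(R)$ be the ring of $p$-typical Witt vectors of length $n+1$ over a ring $R$.
For $S=\Spec R$, put $W(S)=\colim_n\Spec W_n(R)$. We will give a new proof of the following result of Borger and
Gurney~\cite{BG}.

\begin{theorem*}
Each ordinary elliptic curve $E$ over an affine scheme $S$ on which $p$ is nilpotent can be assigned a lift
$\widetilde{E}$ over $W(S)$ carrying a Frobenius lift $\widetilde{E}\to F^*\widetilde{E}$, in such a way that
$E\mapsto\widetilde{E}$ commutes with base change. Up to unique isomorphism, there is only one such assignment.
\end{theorem*}

The full statement, in which $S$ is any $p$-adic sheaf, is in section~\ref{sec:statement}, and that is the one we
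prove.

The idea is this. Let $A$ be $p$-torsion free. Since $FV=p$, the Frobenius $F\colon W_{n+1}(A)\to W_n(A)$ maps the
ideal $VW_n(A)$ bijectively onto $pW_n(A)$. But the lifts of a Weierstrass curve across an ideal depend only on
that ideal. So although $F$ is not invertible, $F^*$ is invertible on lifts, and the condition that Frobenius
lift becomes a recursion with exactly one solution. This gives existence and uniqueness over $A$ at the same
time. Every other family is locally pulled back from such a ring. Earlier work is discussed in
section~\ref{sec:remarks}.

\section{Background on elliptic curves}

\subsection{Conventions}
Sheaves are sheaves of sets on affine schemes for the \'etale topology, with a universe fixed to handle questions
of size. A sheaf is \emph{$p$-adic} if it is a colimit of affine schemes on which $p$ is nilpotent. An elliptic
curve $E$ over a sheaf or presheaf $S$ consists of an elliptic curve $E_T$ for every affine $T\to S$, with
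transitive base-change isomorphisms. It is \emph{ordinary} if its geometric fibers are.

A ring $B$ is \emph{complete} if $B=\lim_k B/p^k$. This includes the rings in which $p$ is nilpotent. A subring of
$B$ containing some $p^mB$ is again complete, since it is closed and its induced topology is the $p$-adic one. An
elliptic curve over $B$ will always mean one over $\Spf B=\colim_k\Spec B/p^k$, that is, a compatible system of
elliptic curves over the rings $B/p^k$. We write $f^*$ for base change along a map $f$ of rings or of sheaves.

\subsection{Lifts and rigidity}
\label{sub:rigidity}
A homomorphism of elliptic curves over a scheme is, Zariski locally on the base, either zero or an isogeny
\cite[2.4.2]{KM}. In particular, two homomorphisms which agree on all geometric fibers are equal. We refer to this
as \emph{rigidity}.

Given a map $i\colon S_0\to S$ and an elliptic curve $E$ over $S_0$, a \emph{lift} of $E$ to $S$ is an elliptic
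curve $X$ over $S$ with an identification $i^*X\cong E$. Isomorphisms of lifts must respect the identifications.
For all the maps $i$ below, every geometric point of $S$ factors through $S_0$. So by rigidity, \emph{there is at
most one isomorphism between two lifts}. Every diagram of such isomorphisms therefore commutes, and it is harmless
to treat isomorphic lifts as equal. When $S=\Spf B$, we write $\Lift(E,B)$ for the set of isomorphism classes.

For an elliptic curve $X$ over a complete ring $B$, let $X^{(p)}$ denote its base change along the map
$B\to B/p$, $x\mapsto x^p$. The next lemma is the standard construction of the quotient by the canonical subgroup
\cite[ch.~3]{Katz}.

\begin{lemma}
\label{lem:quotient}
If $X$ is ordinary, there is exactly one $X'\in\Lift(X^{(p)},B)$ for which the relative Frobenius
$X_{B/p}\to X^{(p)}$ lifts to a homomorphism $X\to X'$. In particular, $X\mapsto X'$ commutes with base change.
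\end{lemma}

\begin{proof}
By rigidity we may work over each $B/p^k$ separately, so assume that $p$ is nilpotent. Modulo $p$, multiplication
by $p$ is Frobenius followed by its dual, and the dual is \'etale because $X$ is ordinary \cite[12.3]{KM}. Hence
the kernel of Frobenius is open and closed in $X[p]_{B/p}$. The open and closed subscheme $C$ of $X[p]$ with the
same points is then a finite locally free subgroup of rank $p$, and $X'=X/C$ is a lift as required.

Any other lift $X\to Y$ of Frobenius is an isogeny of degree $p$. Its kernel lies in $X[p]$ and has the same
points as $C$. So it is a closed subscheme of $C$ of the same rank, and equals $C$. The resulting isomorphism
$X/C\to Y$ is one of lifts because the relative Frobenius is faithfully flat.
\end{proof}

\subsection{Weierstrass equations}
\label{sub:weierstrass}
For a ring $R$ and $a=(a_1,a_2,a_3,a_4,a_6)\in R^5$, let $E_a$ be the pointed projective cubic
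\[
	y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6.
\]
The substitutions $(x,y)\mapsto(u^2x+c_1,\,u^3y+c_2x+c_3)$ form a group $G(R)$, with underlying set
$R^\times\times R^3$, which acts on $R^5$ functorially in $R$. We use two standard facts (\cite[\S1]{Deligne},
\cite[2.2]{KM}). First, an elliptic curve over $\Spec R$ is isomorphic to some $E_a$ if and only if its module of
invariant differentials is free. We then call it a \emph{Weierstrass curve}. Second, the isomorphisms of elliptic
curves $E_a\to E_b$ correspond bijectively to the elements of $G(R)$ carrying $a$ to $b$.

By the first fact, the property of being a Weierstrass curve holds Zariski locally and can be tested modulo a
nilpotent ideal. Over a complete ring $B$ it can be tested modulo $p$, because the maps
$G(B/p^{k+1})\to G(B/p^k)$ are onto, and so equations over the rings $B/p^k$ can be chosen compatibly one after
another. The second fact also holds over $B$, since $G(B)=\lim_kG(B/p^k)$.

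Finally, let $h\in\bZ[a_1,a_2,a_3,a_4,a_6]$ be the product of the discriminant and a lift of the Hasse invariant
\cite[12.4]{KM}. Then for $a\in B^5$, the cubic $E_a$ is an ordinary elliptic curve if and only if
$h(a)\in B^\times$.

\begin{lemma}[Excision]
\label{lem:excision}
For $j=1,2$, let $B_j\to B_j/I_j$ be a surjection of complete rings with $I_j^2\subseteq pB_j$. Let
$f\colon B_1\to B_2$ be a ring map which restricts to a bijection $I_1\to I_2$. Then for any ordinary Weierstrass
curve $E$ over $B_1/I_1$, base change is a bijection
\[
	f^*\colon\Lift(E,B_1)\longrightarrow\Lift(E_{B_2/I_2},B_2).
\]
\end{lemma}

\begin{proof}
Choose $a\in B_1^5$ reducing to an equation of $E$. Since $I_1^2\subseteq pB_1$, an element of $B_1$ which is a
unit modulo $I_1$ is a unit. Hence every $b\in a+I_1^{\oplus5}$ defines a lift $E_b$ of $E$, and the map
$G(B_1)\to G(B_1/I_1)$ is onto, with kernel $K_1=(1+I_1)\times I_1^{\oplus3}$. Conversely, every lift is a
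Weierstrass curve by~\ref{sub:weierstrass}. Its identification with $E$ is given by an element of $G(B_1/I_1)$,
and lifting this element to $G(B_1)$ shows that it is isomorphic to one of the lifts $E_b$. The isomorphisms of
lifts between the $E_b$ are given by the elements of $K_1$. Thus $\Lift(E,B_1)$ is the set of $K_1$-orbits in
$a+I_1^{\oplus5}$.

In the same way, the target is the set of $K_2$-orbits in $f(a)+I_2^{\oplus5}$. But $f$ identifies the two sets,
the two groups and the two actions.
\end{proof}

\section{Background on Witt vectors}

\subsection{Rings}
\label{sub:witt}
We have the ring maps $r,F\colon W_{n+1}(R)\to W_n(R)$ of restriction and Frobenius, which commute with each
other, and the projection $\pi\colon W_n(R)\to W_0(R)=R$. The Verschiebung $V\colon W_n(R)\to W_{n+1}(R)$ is an
additive injection with image $\ker\pi$. These maps satisfy the familiar relations
\begin{equation}
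\label{eq:witt}
	F(Vx)=px,\qquad V(x)V(y)=pV(xy),\qquad F(x)\equiv r(x)^p \bmod p.
\end{equation}
(See \cite[ch.~0, \S1]{Illusie}.) If $p$ is nilpotent in $R$, then it is nilpotent in $W_n(R)$ by induction on
$n$, and the second relation shows that $\ker\pi$ is a nilpotent ideal.

\subsection{Sheaves}
As in \cite[3.2]{BG}, the functor $W_n$ on sheaves is the colimit-preserving extension of
$\Spec R\mapsto\Spec W_n(R)$, and $W(S)=\colim_nW_n(S)$. The maps $\pi$ and $F$ induce natural maps $S\to W(S)$ and
$F\colon W(S)\to W(S)$. Modulo $p$, the latter is the absolute Frobenius.

\begin{lemma}
\label{lem:complete}
If $A$ is complete and $p$-torsion free, then so is $W_n(A)$, and $W_n(\Spf A)=\Spf W_n(A)$.
\end{lemma}

\begin{proof}
The ghost map $w$ embeds $W_n(A)$ in the product ring $A^{n+1}$. Its image contains $p^nA^{n+1}$, by induction
from the formulas $w([x])=(x,x^p,\dots)$ and $w(Vx)=(0,pw(x))$, where $[x]$ is the Teichm\"uller lift. This gives
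the first assertion. The kernel of $W_n(A)\to W_n(A/p^{n+k})$ contains a power of $p$, by~\ref{sub:witt}. It is
contained in $p^kW_n(A)$, because its elements have ghost components in $p^{n+k}A$. So these kernels define the
$p$-adic topology, which is the second assertion.
\end{proof}

\section{Statement of the theorem}
\label{sec:statement}

Let $S$ be a $p$-adic sheaf and $X$ an elliptic curve over $W(S)$. A \emph{Frobenius lift} on $X$ is a
homomorphism $X\to F^*X$ whose reduction modulo $p$ is the relative Frobenius.

\begin{theorem*}
\textup{(a)} To every ordinary elliptic curve $E$ over a $p$-adic sheaf $S$ one can assign a lift $\widetilde{E}$
to $W(S)$ admitting a Frobenius lift, so that for every map $g\colon T\to S$ of $p$-adic sheaves, the lifts
$W(g)^*\widetilde{E}$ and $(g^*E)^\sim$ of $g^*E$ are isomorphic.

\textup{(b)} If $E\mapsto\check{E}$ is another such assignment, then for every $E$ there is a unique isomorphism
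of lifts $\widetilde{E}\to\check{E}$.
\end{theorem*}

The remaining compatibilities required in \cite[\S4]{BG} follow from rigidity. The isomorphisms in (a) are
coherent, and those in (b) commute with base change, because all diagrams of isomorphisms of lifts commute.
Frobenius lifts are unique, and every isomorphism is equivariant for them, because both statements can be checked
modulo $p$.

\section{Existence}

We treat Weierstrass curves over $p$-torsion-free rings, then Weierstrass curves over rings in which $p$ is
nilpotent, and then glue.

\begin{proposition}
\label{prop:flat}
Let $E$ be an ordinary Weierstrass curve over a complete $p$-torsion-free ring $A$. Up to isomorphism, exactly one
lift $\widetilde{E}$ of $E$ to $W(\Spf A)$ admits a Frobenius lift.
\end{proposition}

\begin{proof}
Since $FV=p$ and $W_n(A)$ is $p$-torsion free, $F\colon W_{n+1}(A)\to W_n(A)$ maps $\ker\pi=VW_n(A)$ bijectively
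onto $pW_n(A)$. Let $\theta\colon A\to W_n(A)/p$ be the induced map of quotients, and put
\[
	L_n=\Lift(E,W_n(A)),\qquad M_n=\Lift(\theta^*E,W_n(A)).
\]
By~\eqref{eq:witt} and lemma~\ref{lem:complete}, excision applies and gives a bijection
\[
	F^*\colon L_{n+1}\xrightarrow{\ \sim\ }M_n.
\]
The congruence in~\eqref{eq:witt} says that $\theta\circ\pi\colon W_n(A)\to W_n(A)/p$ is the $p$-th power map. So
for $X\in L_n$ we have $X^{(p)}=\theta^*\pi^*X=\theta^*E$, and lemma~\ref{lem:quotient} gives a map
\[
	L_n\longrightarrow M_n,\qquad X\mapsto X'.
\]
Both displayed maps commute with restriction $r^*$.

By lemma~\ref{lem:complete} and rigidity, a lift of $E$ to $W(\Spf A)$ is the same as a sequence of elements
$X_n\in L_n$ with $r^*X_{n+1}=X_n$. A Frobenius lift on it is a sequence of homomorphisms $X_n\to F^*X_{n+1}$
lifting the relative Frobenius, their compatibility with $r^*$ being automatic by rigidity. Here the reduction of
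$F^*X_{n+1}$ is identified with $X_n^{(p)}$ by means of $\theta^*\pi^*X_{n+1}=\theta^*\pi^*X_n$, which respects
the identifications of both sides with $\theta^*E$. Therefore, by lemma~\ref{lem:quotient}, a Frobenius lift
exists if and only if
\begin{equation}
\label{eq:recursion}
	F^*X_{n+1}=X_n'\quad\text{in $M_n$, for all $n\geq0$.}
\end{equation}
Since $L_0=\{E\}$ and $F^*$ is bijective, exactly one sequence in $\prod_nL_n$ satisfies~\eqref{eq:recursion}. It
remains to see that this sequence satisfies $r^*X_{n+1}=X_n$. For $n=0$ this holds because $L_0$ has one element.
For $n\geq1$ we have, by induction,
\[
	F^*r^*X_{n+1}=r^*F^*X_{n+1}=r^*(X_n')=(r^*X_n)'=X_{n-1}'=F^*X_n,
\]
and we cancel $F^*$.
\end{proof}

\subsection{Bases on which $p$ is nilpotent}
\label{sub:models}
Let $E$ be an ordinary Weierstrass curve over a ring $R$ with $p^mR=0$. A \emph{model} of $E$ consists of a
complete $p$-torsion-free ring $A$, an ordinary Weierstrass curve $E_a$ over $A$, a ring map $f\colon A\to R$
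(not necessarily onto), and an isomorphism $f^*E_a\cong E$. A model yields a lift $W(f)^*\widetilde{E}_a$ of $E$
to $W(\Spec R)$, and this lift inherits a Frobenius lift from $\widetilde{E}_a$.

\begin{lemma}
\label{lem:models}
Models of $E$ exist, and all of them yield the same lift $\widetilde{E}$. Its formation commutes with base change
in $R$.
\end{lemma}

\begin{proof}
Choose a polynomial ring over $\bZ$ mapping onto $R$, and let $Q$ be its localization at the set of elements which
become units in $R$. The completion $A$ of $Q$ is $p$-torsion free. The induced map $f\colon A\to R$ is surjective,
and surjective on units, so $G(A)\to G(R)$ is onto. If $a\in Q^5$ lifts an equation of $E$, then $h(a)$ is a unit,
and we have a model.

Let $g\colon B\to R$ and $E_b$ form any other model. The isomorphism $f^*E_a\cong E\cong g^*E_b$ is an element of
$G(R)$. After lifting this element to $G(A)$ and applying it to $a$, we may assume that $f(a)=g(b)$ and that the
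isomorphism is the identity. Then $d=(a,b)$ is an equation over the ring
\[
	D=A\times_RB.
\]
This is a subring of $A\times B$ containing $p^m(A\times B)$, so it is $p$-torsion free and complete, and
$h(d)=(h(a),h(b))$ is a unit in it. Thus $\widetilde{E}_d$ is defined. Its base changes along the two projections
admit Frobenius lifts, and so they are $\widetilde{E}_a$ and $\widetilde{E}_b$ by proposition~\ref{prop:flat}. As
the two maps $D\to R$ coincide, we get $W(f)^*\widetilde{E}_a=W(g)^*\widetilde{E}_b$.

The last assertion holds because a model of $E$ is also a model of any base change of $E$.
\end{proof}

\subsection{Gluing}
\label{sub:gluing}
Now let $E$ be an ordinary elliptic curve over a $p$-adic sheaf $S$. Call an affine scheme $U\to S$ a \emph{chart}
if $E_U$ is a Weierstrass curve. Since $p$ is nilpotent on $U$, lemma~\ref{lem:models} provides lifts
$(E_U)^\sim$, compatible with all maps of charts. When $S$ is a scheme, they glue in the Zariski topology of the
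schemes $W_n(S)$.

In general we argue as follows. Every affine scheme over a chart is a chart, and every affine scheme over $S$ is
covered by charts. So $S$ is the colimit of its charts, and $W(S)$ is the sheaf associated with the presheaf
colimit $P$ of the $W_n(U)$. A map from an affine scheme $T$ to $P$ is represented by some $T\to W_n(U)$, along
which we can pull back $(E_U)^\sim$. Two representatives are joined by a finite chain of transition maps, and this
gives an isomorphism between the two pull-backs. It does not depend on the chain. Indeed, on $T_\red$ each
representative factors uniquely through its $U$, all the curves in the chain become $E_{T_\red}$, and all the
isomorphisms become the identity, so rigidity applies. We thus have an elliptic curve over $P$. Since elliptic
curves glue in the \'etale topology, this is the same as an elliptic curve $\widetilde{E}$ over $W(S)$.

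By construction, $\widetilde{E}$ restricts to $(E_U)^\sim$ on each $W(U)$. The identifications with the $E_U$ and
the Frobenius lifts are compatible with maps of charts, so they glue and make $\widetilde{E}$ a lift of $E$ with a
Frobenius lift. Finally, for a map $g\colon T\to S$ of $p$-adic sheaves, the lifts $W(g)^*\widetilde{E}$ and
$(g^*E)^\sim$ are isomorphic over $W(U)$ for every chart $U$ of $T$. These isomorphisms are unique, and so they
glue. This proves part~(a) of the theorem. \qed

\section{Uniqueness}

Let $E\mapsto\check{E}$ be another assignment as in~(a), and fix $E$ over $S$. Let $U$ be a chart, and let
$f$ and $E_a$ form a model of $E_U$. The lift $\check{E}_a$ admits a Frobenius lift, so it is $\widetilde{E}_a$ by
proposition~\ref{prop:flat}. Compatibility with base change then gives isomorphisms of lifts
\[
	\widetilde{E}_{W(U)}\cong W(f)^*\widetilde{E}_a\cong W(f)^*\check{E}_a\cong\check{E}_{W(U)}.
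\]
By rigidity, they glue to an isomorphism of lifts $\widetilde{E}\to\check{E}$, and there is no other. This proves
part~(b). \qed

The same argument applies to an assignment given only over affine bases, as in section~1. Such an assignment
extends to $\Spf A$ by applying it over each ring $A/p^k$.

\section{Remarks and applications}
\label{sec:remarks}

\subsection{}
Over a perfect field of characteristic $p$, the existence of a Frobenius lift characterizes the Serre--Tate
canonical lift \cite[p.~177]{Messing}, so $\widetilde{E}$ is the classical object. The study of how it varies in
families goes back to Finotti~\cite{Finotti-j} and Erdo\u{g}an~\cite{Erdogan}.

\subsection{}
The proof in~\cite{BG} uses the representability and smoothness of the modular curve $Y(N)$. It puts Frobenius
lifts on the ordinary loci of $Y(N)$ and of the moduli space of curves with two level structures, and it applies
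the universal property of Witt vectors to both. The level structure is then removed by descent along $W$ of an
\'etale cover, once for existence and once for uniqueness, using the theorem that $W_n$ preserves \'etale maps and
\'etale base change. The Frobenius lift on $\widetilde{E}$ is constructed in a further step.

Here the recursion~\eqref{eq:recursion} supplies the lift, its Frobenius lift and its uniqueness together.
Automorphisms of $E$ cause no trouble, because we only ever classify lifts of a fixed curve, and these have none.
The \'etale theory of Witt vectors still underlies the definition of $W(S)$ for a general sheaf, and hence the
statement in section~\ref{sec:statement}, but we make no other use of it. We have kept from~\cite{BG} the use of
rigidity and of the canonical subgroup, and the plan of proving uniqueness over a $p$-torsion-free base and then
pulling back. The uniqueness half of proposition~\ref{prop:flat} is a case of their theorem~6.1.

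In~\cite{BG2}, the same authors construct canonical lifts of all ordinary abelian schemes, using the Serre--Tate
theorem and $\delta$-structures on ordinary $p$-groups. We have nothing to add to that more general result.

\subsection{}
The other ingredients also have precedents. The bijection $VW_n(A)\to pW_n(A)$ amounts to the known formula
$W_{n+1}(A)=A\times_{W_n(A)/p}W_n(A)$, whose case $n=0$ is the usual link between $\delta$-structures and Frobenius
lifts; see \cite[\S2]{BS} and \cite[app.~A]{BL}. Lemma~\ref{lem:excision} and the use of $A\times_RB$ in
lemma~\ref{lem:models} are elementary instances of patching over fiber products of rings, as in
Milnor~\cite[\S2]{Milnor}, Schlessinger~\cite{Schlessinger} and Ferrand~\cite{Ferrand}. Over a perfect field,
where $F$ itself is invertible, finding the canonical lift by successive approximation from the equation
$F^*X=X'$ is classical. That equation is the basis of Satoh's point-counting algorithm~\cite{Satoh}, and the
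iteration appears in \cite[7.4]{BG}. The point of this paper is that excision can stand in for the invertibility
of $F$.

\subsection{}
The recursion is easily written in terms of equations. Let $E=E_a$ be as in proposition~\ref{prop:flat}, and apply
Teichm\"uller lifts, powers and $V$ to $5$-tuples entry by entry. By the proof of lemma~\ref{lem:excision}, the
lift $X_n'$ of $\theta^*E$ has an equation of the form $[a]^p+pc$, with $c\in W_n(A)^5$. Then
\[
	[a]+Vc
\]
is an equation for $X_{n+1}$, since $F([a]+Vc)=[a]^p+pc$. After a substitution at each stage, these equations
become compatible under restriction.

In particular, we can take $A$ to be the completion of $\bZ[a_1,a_2,a_3,a_4,a_6][1/h]$. We find that for curves
$E_a$ over $\bF_p$-algebras, the Witt components of the coefficients of $\widetilde{E}_a$ can be given by universal
elements of $\bF_p[a_1,a_2,a_3,a_4,a_6][1/h]$, for every prime $p$. For short Weierstrass equations over perfect
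fields of characteristic $p\geq5$, universal formulas were found by Finotti~\cite{Finotti-W}, who also shows that
they can be chosen to be modular.

\frenchspacing
\end{document}
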